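# The computational sample complexity of noiseless regression with oblivious contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear regression in $\mathbb R^d$ with Gaussian covariates, where the noise is independent of the covariates, equals zero with probability $\alpha$, and is otherwise arbitrary. Information-theoretically $O(d/\alpha)$ samples suffice, and it has been conjectured that polynomial time requires $\Omega(d/\alpha^2)$. We refute this conjecture with an algorithm that uses $(\pi^2+o(1))\,d/(\alpha^2\log(1/\alpha))$ samples. We then prove a nearly matching lower bound for all polynomial-time algorithms, when $\alpha$ is inverse polynomial and the labels have finite precision. Under standard hypotheses on Learning With Errors (LWE), the bounds agree up to a factor $O((\log\log(1/\alpha))^2)$. Under a sparse-secret hypothesis they agree up to a constant.

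## 1. Introduction

We observe $n$ independent samples
$$y_i=\langle x_i,\beta\rangle+z_i,\qquad x_i\sim\mathcal N(0,I_d),\qquad z_i\sim E,$$
where $z_i$ is independent of $x_i$ and the unknown law $E$ satisfies $E(\{0\})\ge\alpha$. The goal is to recover $\beta$. This is the decoding problem of Candès and Tao [CT05]. Throughout, $L=\log(1/\alpha)$ and logarithms are natural.

### Previous results

- **Algorithms.** Convex programs such as $\ell_1$ regression succeed with $O(d/\alpha^2)$ samples [GL20, dNS21]. This was the best known order for general $E$, and no convex M-estimator improves on it [CS26]. Better rates are known for symmetric unimodal noise [CS26]. In the equivalent compressed sensing problem, numerically computed message-passing thresholds improve somewhat on $\ell_1$ [DJM13].
- **Lower bounds.** Diakonikolas, Gao, Kane, Lafferty and Pensia [DGKLP25] proved a bound of $\tilde\Omega(\sqrt d/\alpha^2)$ for statistical query algorithms. They asked whether an efficient algorithm can use $\mathrm{poly}(d)/\alpha^{2-c}$ samples, and conjectured that $\Omega(d/\alpha^2)$ are necessary. The same threshold is listed as conjectured in [CS26].

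### The algorithmic result

**Theorem 1.** For each $\varepsilon\in(0,1)$ there are $\alpha_0,c>0$ and an algorithm with the following property. Let $\alpha\le\alpha_0$, $\eta>0$ and
$$n\ \ge\ (1+\varepsilon)\,\frac{\pi^2 d}{\alpha^2\log(1/\alpha)} .$$
Let $z\in\mathbb R^n$ be any fixed vector with at least $\alpha n$ entries in $[-\eta,\eta]$. Given the samples and $\eta$, with probability at least $1-4e^{-cd}$ the algorithm returns $\hat\beta$ with $\|\hat\beta-\beta\|\le (n/d)^2\eta$, using one linear program and $\mathrm{poly}(n,\log(2+\|z\|/\eta))$ further operations.

In the noiseless problem, $\eta$ can be taken arbitrarily small. So the conjectured bound $\Omega(d/\alpha^2)$ is false.

### The lower bound

Say that an algorithm *recovers $\beta$ from $B$-bit labels* if the following holds whenever $\|\beta\|\le1$ and $E(\{0\})\ge\alpha$. Given the $x_i$, and the $y_i$ rounded to multiples of $2^{-B}$, it outputs $\hat\beta$ with $\|\hat\beta-\beta\|\le(\alpha/d)^2$ with probability at least $2/3$.

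Theorem 1 achieves this with $B=O(\log n)$. Add Gaussian noise of standard deviation $n2^{-B}$ to the labels, which hides the rounding up to $o(1)$ in total variation, and take $\eta=n^22^{-B}$.

We use two problems. In each, the task is to distinguish an unlimited supply of samples from uniform ones, with advantage $1/2$.

- $\mathrm{LWE}(\ell,q)$ [Reg09] has samples $(a,\langle a,s\rangle+e \bmod q)$. Here $a$ and the fixed secret $s$ are uniform in $\mathbb Z_q^\ell$, and $e$ is a discrete Gaussian of width $\ell$.
- $\mathrm{SLWE}(K,w,\nu)$ has samples $(a,\langle a,s\rangle+e\bmod 1)$. Here $a$ is uniform in $(\mathbb R/\mathbb Z)^K$, $e\sim\mathcal N(0,\nu^2)$, and $s$ is uniform among vectors in $\{0,\pm1\}^K$ with exactly $w$ nonzero entries.

The following hypotheses refer to classical circuits and to all sufficiently large parameters.

- **(P)** For every $C$, $\mathrm{LWE}(\ell,\ell^C)$ cannot be solved in time $\mathrm{poly}(\ell)$.
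- **(E)** For every $C$, $\mathrm{LWE}(\ell,\ell^C)$ requires time $2^{\Omega(\ell)}$.
- **(S)** For some $c_0\in(0,\frac12)$, $\mathrm{LWE}(\ell,\lceil2^{\ell^{c_0}}\rceil)$ cannot be solved in time $2^{O(\ell^{c_0})}$.
- **(Sp)** For every $C$ there is a constant $w$ such that $\mathrm{SLWE}(K,w,K^{-C})$ requires time $K^C$.

The first three are the usual polynomial, exponential and subexponential LWE hypotheses. The fourth is less standard. It is the LWE analogue of the sparse noisy parity conjecture.

**Theorem 2.** Fix $\lambda>0$ and let $\alpha=d^{-\lambda}$. Suppose a $\mathrm{poly}(d)$-time algorithm recovers $\beta$ from $n$ samples with $B$-bit labels. Then the following bounds hold for all large $d$, with constants $c,C>0$ that do not depend on $d$.

| | Hypothesis | Precision $B$ | Lower bound on $n$ |
|---|---|---|---|
| (a) | (P) | $O(\log d)$ | $d^{1-\varepsilon}/\alpha^2$ for every $\varepsilon>0$ |
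| (b) | (S) | at most $d^{c}$ | $d/(\alpha^2(B+L)^C)$ |
| (c) | (S) and (E) | $(\log d)^{O(1)}$ | $c\,d/(\alpha^2L\log^2L)$ |
| (d) | (Sp) | $O(\log d)$ | $c\,d/(\alpha^2L)$ |

Taking $\lambda$ large in (a) rules out $\mathrm{poly}(d)/\alpha^{2-c}$ samples. Parts (c) and (d) show that the logarithm in Theorem 1 is the right one.

**Scope.** We do not prove hardness when both covariates and labels are exact real numbers. Our hard noise is supported on a lattice, as is that of [DGKLP25]. With unlimited precision, reducing the labels modulo that lattice gives a problem that the LLL algorithm solves [SZB21]. Section 6 proves a weaker bound, still quadratic in $1/\alpha$, for exact labels and digitized covariates. We do not know whether the constant $\pi^2$ is optimal.

Below, $\phi$ is the standard normal density, $\phi_\tau$ is the density of $\mathcal N(0,\tau^2I)$, and $P_W$ is orthogonal projection onto $W$.

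## 2. Proof of Theorem 1

The algorithm runs $\ell_1$ regression and then follows ripples in the histogram of the residuals. The key point is that the inliers always leave a detectable ripple at the scales that $\ell_1$ regression reaches.

Decrease $\alpha$ until $n=(1+\varepsilon)\pi^2d/(\alpha^2L)$. In this section $o(1)$ refers to $\alpha\to0$, uniformly in $d$ and $z$. Put $\Delta=\sqrt d\,L^2$.

For an estimate $b$, the residuals are $r_i=y_i-\langle x_i,b\rangle$. The *bins of width $h$* are the intervals $[(j-\frac12)h,(j+\frac12)h)$, $j\in\mathbb Z$. A *jump* is a pair of adjacent bins $I,J$, with $I$ on the left, whose residual counts satisfy $|\sqrt{N_I}-\sqrt{N_J}|\ge8\Delta$.

**Algorithm.**

1. Let $b$ minimize $\sum_i|y_i-\langle x_i,b\rangle|$.
2. If at least $\alpha n/4$ residuals lie in $[-2\eta/\alpha,2\eta/\alpha]$, output $b$.
3. Otherwise find a jump $I,J$ of the smallest width $h\in\{\eta,2\eta,4\eta,\dots\}$. Let $\psi$ be the tent function that rises from $0$ to $1$ on $I$ and falls to $0$ on $J$. Set
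$$b\leftarrow b+\frac{h\sum_i\psi(r_i)x_i}{N_I-N_J}$$
and return to step 2.

### 2.1 An atom forces a ripple

The next lemma uses band-limited deconvolution, as in the estimation of null proportions [JC07].

**Lemma 3.** Fix $\delta\in(0,\frac18)$ and let $\alpha$ be small. Let $Z$ be a random variable with
$$\Pr(|Z|\le\alpha)\ge\alpha,\qquad \mathbb E\,\phi(Z)\le(1-8\delta)\frac{\alpha\sqrt L}{2\pi}.$$
Let $h\in[\frac1{2L^2},\frac1{L^2}]$ and let $g\sim\mathcal N(0,1)$ be independent of $Z$. Let $P_j$ be the probability that $Z+g$ lies in bin $j$ of width $h$. Then $|\sqrt{P_j}-\sqrt{P_{j-1}}|\ge\alpha^{1-\delta}$ for some $j$.

*Proof.* For $|t|\le h$ we have $\phi(z-t)\le e^{Lh}\phi(z)+\phi(L-1)$, by considering $|z|\le L$ and $|z|>L$ separately. Hence
$$P_0\le(1-8\delta+o(1))\frac{h\alpha\sqrt L}{2\pi}\le\alpha. \tag{1}$$
Suppose the conclusion fails. Then $|\sqrt{P_j}-\sqrt{P_0}|\le|j|\alpha^{1-\delta}$, so
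$$|P_j-P_0|\le3j^2\alpha^{3/2-\delta}\quad\text{for all }j. \tag{2}$$

Fix a smooth even function $b_0\ge0$ supported in $[-\frac12,\frac12]$, with $\int b_0=1$ and $\int b_0^2\le1+\delta$. Put $\rho=b_0*b_0$ and $\Lambda(t)=\int\rho(\xi)e^{i\xi t}d\xi$. Then $\Lambda\ge0$, $\Lambda(0)=1$, $|\Lambda'|\le1$ and $\rho(0)\le1+\delta$. Define
$$\omega=\sqrt{(1-4\delta)L},\qquad H(\xi)=e^{-\xi^2/2}\,\frac{\sin(h\xi/2)}{h\xi/2},\qquad F(t)=\frac1\omega\int_{-\omega}^{\omega}\frac{\rho(\xi/\omega)}{H(\xi)}e^{i\xi t}d\xi .$$

The value $P_j/h$ is the density at $jh$ of $Z+g$ plus an independent uniform variable on $[-h/2,h/2]$. Poisson summation therefore gives
$$\sum_jP_je^{i\xi jh}=\sum_{l\in\mathbb Z}H(\xi+2\pi l/h)\,\mathbb E\,e^{i(\xi+2\pi l/h)Z}.$$
For $|\xi|\le\omega$, the terms with $l\ne0$ total $O(e^{-L^4})$. Thus
$$\sum_jF(jh)P_j=\mathbb E\,\Lambda(\omega Z)+o(\alpha)\ge(1-o(1))\alpha. \tag{3}$$

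Since $\omega<2\pi/h$, Poisson summation also gives $\sum_jF(jh)=2\pi\rho(0)/(h\omega)$. Four integrations by parts give $|F(t)|\le L^{O(1)}e^{\omega^2/2}/(1+t^4)$, so
$$\sum_jj^2|F(jh)|\le L^{O(1)}\alpha^{-1/2+2\delta}.$$
By (1) and (2),
$$\sum_jF(jh)P_j\le\left(\frac{(1-8\delta)(1+\delta)}{\sqrt{1-4\delta}}+o(1)\right)\alpha+L^{O(1)}\alpha^{1+\delta}.$$
The fraction is less than $1$, which contradicts (3). ∎

### 2.2 Uniform deviations

For $S\subseteq\mathbb R^{d+1}$, let $N(S)$ count the indices $i$ with $(x_i,z_i)\in S$, and let $M(S)$ be the sum of the corresponding $x_i$. Bars denote expectations. Let $X$ be the matrix with rows $x_i$.

**Lemma 4.** With probability at least $1-2e^{-d}$, every intersection $S$ of two open or closed halfspaces satisfies
$$|\sqrt N-\sqrt{\bar N}|\le\Delta,\qquad \max\big(|N-\bar N|,\ \|M-\bar M\|\big)\le\Delta(\sqrt N+\Delta).$$

*Proof.* We use Vapnik–Chervonenkis symmetrization. Let $N'$ be the count for an independent copy of the sample. For fixed $S$, Chebyshev's inequality gives $|\sqrt{N'}-\sqrt{\bar N}|\le2$ with probability at least $3/4$.

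Swap corresponding points of the two samples at random. By Hoeffding's inequality, $|N-N'|\le t\sqrt{N+N'}$ except with probability $2e^{-t^2/2}$, and this implies $|\sqrt N-\sqrt{N'}|\le t$. Intersections of three halfspaces cut out $e^{O(dL)}$ subsets of the $2n$ points. So for some $t=O(\sqrt{dL})$, with probability $1-e^{-d}$, all such sets satisfy
$$|\sqrt N-\sqrt{\bar N}|\le t,\qquad |N-\bar N|\le t(2\sqrt N+t).$$

For a unit vector $v$, write
$$\sum_{(x_i,z_i)\in S}\langle x_i,v\rangle_+=\int_0^\infty N(S\cap\{\langle x,v\rangle>s\})\,ds .$$
Let $T=2\sqrt L$. The range $s\le T$ contributes a deviation of at most $Tt(2\sqrt{N(S)}+t)$. The range $s>T$ has expectation at most $ne^{-T^2/2}\le d$.

For every $v$, at most $k=O(dL)$ points have $\langle x_i,v\rangle>T$. By the Gaussian operator norm bound and a union bound, with probability $1-e^{-d}$ all $k$-row submatrices of $X$ have norm $O(\sqrt{kL})$. So the range $s>T$ contributes $O(k\sqrt L)=o(\Delta^2)$. Applying this to $v$ and $-v$ gives the bound on $M$. ∎

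Assume this event from now on. Define the nondecreasing function
$$p(\tau)=\frac1n\sum_i\phi(z_i/\tau).$$

### 2.3 Step 1

Write the error after step 1 as $b-\beta=\tau v$ with $\|v\|=1$. Suppose $\tau>0$, since otherwise the algorithm stops at $\beta$. Let $\sigma_i$ be the sign of $z_i$, with $\sigma_i=1$ when $z_i=0$. Then
$$\sum_i|z_i-t\langle x_i,v\rangle|=\|z\|_1-t\sum_i\sigma_i\langle x_i,v\rangle+2\sum_i\big(t\sigma_i\langle x_i,v\rangle-|z_i|\big)_+ .$$
The left derivative at $t=\tau$ is nonpositive. Also $\sum_i\sigma_ix_i\sim\mathcal N(0,nI_d)$. So with probability $1-e^{-cd}$,
$$\sum_i\sigma_i\langle x_i,v\rangle\,\mathbf 1\{\tau\sigma_i\langle x_i,v\rangle>|z_i|\}\le\tfrac12\Big\|\sum_i\sigma_ix_i\Big\|\le\tfrac12(1+\varepsilon/8)\sqrt{nd}.$$

The left side equals $\langle v,M(S_+)-M(S_-)\rangle$, where
$$S_+=\{0\le z<\tau\langle x,v\rangle\},\qquad S_-=\{\tau\langle x,v\rangle<z<0\}.$$
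Direct integration gives $\langle v,\bar M(S_+)-\bar M(S_-)\rangle=np(\tau)$ and $\bar N(S_\pm)\le2np(\tau)$. By Lemma 4, the left side is at least $np(\tau)-2\Delta(\sqrt{2np(\tau)}+2\Delta)$. Since $\Delta^2=o(\sqrt{nd})$,
$$p(\tau)\le\frac{1+\varepsilon/8+o(1)}{2}\sqrt{\frac dn}\le(1-\varepsilon/8)\frac{\alpha\sqrt L}{2\pi}. \tag{4}$$

### 2.4 Steps 2 and 3

Let $u=\beta-b$ be the current error and $\tau=\|u\|$.

*The stopping rule.* If $\tau\le\eta/\alpha$, the expected count in step 2 is at least $0.68\,\alpha n$. Since $\Delta^2=o(\alpha n)$, the algorithm stops.

Conversely, if it stops, the expected count is at least $\alpha n/5$. Each residual has density at most $1/(\tau\sqrt{2\pi})$, so $\tau\le8\eta/\alpha^2\le(n/d)^2\eta$.

*A narrow jump exists.* Suppose that $\tau>\eta/\alpha$ and (4) holds. Some allowed width lies in $[\tau/(2L^2),\tau/L^2]$. Apply Lemma 3 with $\delta=\varepsilon/64$ and $Z$ uniform on the numbers $z_i/\tau$. It gives adjacent bins with
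$$|\sqrt{\bar N_I}-\sqrt{\bar N_J}|\ge\sqrt n\,\alpha^{1-\delta}\ge10\Delta.$$
By Lemma 4 they form a jump. So the jump chosen in step 3 has width $h\le\tau$.

*Every such jump halves the error.* Let $A=\sqrt{N_I}+\sqrt{N_J}$. Then $A\ge8\Delta$ and $|N_I-N_J|\ge8\Delta A$. For fixed $b$ and $\psi$, Gaussian integration by parts gives
$$h\,\mathbb E\sum_i\psi(r_i)x_i=(\bar N_I-\bar N_J)\,u .$$
We have $\sum_i\psi(r_i)x_i=\int_0^1M(\{\psi(r)>s\})\,ds$, and each of these sets is a slab. By Lemma 4, both this sum and $N_I-N_J$ are within $2\Delta A$ of their expectations, uniformly in $b$ and $\psi$. The new error is therefore
$$\frac{\|h\sum_i\psi(r_i)x_i-(N_I-N_J)u\|}{|N_I-N_J|}\le\frac{h+\tau}4\le\frac\tau2 .$$

Since $p$ is monotone, (4) persists, and the error halves until the algorithm stops. Initially $\|Xu\|\le2\|z\|_1$, and $\sigma_{\min}(X)\ge1$ with probability $1-e^{-d}$. This bounds both the number of iterations and the number of widths examined. Theorem 1 follows. ∎

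## 3. The completion lemma

From now on $d\to\infty$, $\alpha=d^{-\lambda}$, and "w.h.p." means with probability $1-o(1)$. In Sections 3–5, $\mathcal A$ is a polynomial-time algorithm that recovers $\beta$ from $n$ samples with $B$-bit labels. Since $\mathcal A$ may ignore samples, we can take $n$ equal to the integer part of the bound being proved. Thus $n/d\to\infty$ and $n\le d/\alpha^2$. Put $\eta=2^{-B}/n$.

As usual for reductions to continuous problems, we describe them in real arithmetic. Polynomially many bits of accuracy suffice to implement them.

Removing the modulus from LWE samples produces a low-dimensional regression problem whose noise is slightly correlated with its covariates. The next lemma removes that correlation. It adds dimensions so that the correlation becomes the chance correlation present in any $d$-dimensional instance. This is the source of the factor $d$ in Theorem 2.

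Call a random pair $(W,z)$ *admissible* if:

- $z\in\mathbb R^n$ has i.i.d. entries with $\Pr(|z_i|\le\eta)\ge\alpha$;
- $W=\mathrm{span}(g_1-\kappa z,g_2,\dots,g_k)$, where $\kappa\ge0$, $k=o(d)$, and the $g_j$ are independent standard Gaussian vectors, independent of $z$;
- w.h.p., $1\le\|z\|\le\sqrt n/\alpha$ and $\kappa\|z\|\le\sqrt d/2$.

**Lemma 5 (completion).** There is a polynomial-time procedure $\mathcal D$ that takes $(W,P_{W^\perp}z)$ and outputs a list of vectors. If $(W,z)$ is admissible, then with probability at least $2/3-o(1)$ the list contains some $\hat z$ with $\|\hat z-z\|\le2/\sqrt d$.

*Proof.* **The overlap is small.** Let $G$ have columns $g_1-\kappa z,g_2,\dots,g_k$. W.h.p.,
$$\|G^\top z\|\le(\tfrac12+o(1))\sqrt d\,\|z\|,\qquad \sigma_{\min}(G)\ge\sigma_{\min}(P_{z^\perp}G)\ge(1-o(1))\sqrt n.$$
Hence
$$\|P_Wz\|^2\le\big(\tfrac14+o(1)\big)\frac dn\|z\|^2. \tag{5}$$

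**Completing the subspace.** The procedure tries every $R$ in a geometric grid of ratio $1+n^{-2}$ covering $[1,\sqrt n/\alpha]$. We analyze the least grid value with $R\ge\|z\|$.

Draw $\theta>0$ with $\theta^2\sim\mathrm{Beta}(\frac{n-d}2,\frac d2)$. Then $\theta$ has the law of $\|P_{V^\perp}z\|/\|z\|$ for a uniformly random $d$-dimensional subspace $V$. W.h.p., $1-\theta^2=(1+o(1))d/n$. So by (5), the known vector $r=P_{W^\perp}z$ satisfies $\theta R\le\|r\|$ w.h.p.

Define $\varphi$ by $\cos\varphi=\min(1,\theta R/\|r\|)$. Choose uniformly random orthonormal vectors $f_1,\dots,f_{d-k}$ orthogonal to $W$ and $r$, and set
$$V=W\oplus\mathrm{span}\Big(f_1\cos\varphi+\frac r{\|r\|}\sin\varphi,\ f_2,\dots,f_{d-k}\Big).$$
Then $P_{V^\perp}z=P_{V^\perp}r$ is known, and w.h.p. its norm is $\theta R$.

**$V$ is nearly uniform given $z$.** Conditionally on $z$, the law of $V$ is invariant under orthogonal maps that fix $z$. These maps act transitively on the $d$-dimensional subspaces with a given value of $\|P_{V^\perp}z\|$. So the total variation distance from the uniform law is, up to $o(1)$, the distance between $\theta R$ and $\theta\|z\|$.

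The density of $\log\theta^2$ is $f(t)\propto e^{(n-d)t/2}(1-e^t)^{d/2-1}$ on $t<0$. It satisfies $f'\le nf/2$ and $\int f'=0$, so $\int|f'|\le n$. A shift by at most $2n^{-2}$ therefore costs at most $1/n$ in total variation.

**Running $\mathcal A$.** Draw a standard Gaussian $n\times d$ matrix $X$ conditioned to have column span $V$. To do so, draw a fresh Gaussian matrix and apply a uniformly random orthogonal map that carries its span to $V$. Up to $o(1)$ in total variation, $X$ is standard Gaussian and independent of $z$.

Draw $b\sim\mathcal N(0,\frac d{4\alpha^2}I_d)$ and put
$$y=P_{V^\perp}z+Xb=X\beta+z,\qquad\text{where }\beta=b-X^+z .$$
W.h.p. $\|X^+z\|\le2/\alpha$. So, up to $o(1)$ in total variation, $\beta$ is distributed as $b$ and is independent of $(X,z)$.

Multiply the labels by $\alpha/d$, which makes the regressor's norm $\frac12+o(1)$, and round them. Replacing an entry $z_i\in[-\eta,\eta]$ by $0$ changes the $i$-th rounded label with probability $O(2^B\eta\alpha/d)=o(1/n)$. So the input to $\mathcal A$ is $o(1)$-close to a valid noiseless instance.

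With probability $2/3-o(1)$, undoing the scaling gives $\hat\beta$ with $\|\hat\beta-\beta\|\le\alpha/d$. Then $\hat z=y-X\hat\beta$ has error at most $2\sqrt n\,\alpha/d\le2/\sqrt d$. ∎

## 4. The first reduction

### 4.1 Lifting

We use Gaussian lifting, as in [GVV22, DKR23]. If $\tau^2\ge\max(1,\log K)$, Poisson summation gives $\sum_{j\in\mathbb Z^K}\phi_\tau(t+j)\in[\frac12,2]$ for all $t$.

To *lift* $t\in(\mathbb R/\mathbb Z)^K$ *with width $\tau$*, output $t+j$ with probability $\phi_\tau(t+j)/2$ for each $j\in\mathbb Z^K$. With the remaining probability, discard the whole sample. This multiplies the periodic density of the sample by $\phi_\tau$, up to normalization.

**Lemma 6.** Let $\chi$ be the $1$-periodic extension of a probability density on $\mathbb R/\mathbb Z$, with $\int_{-\eta}^\eta\chi\ge\mu$. Let $\Sigma=\mu/(8\alpha)$, $\tau\ge1$, $K=o(d)$, and $s\in\mathbb Z^K$ with $\|s\|^2=w\ge1$. Let $(x_i,z_i)_{i\le n}$ be i.i.d. with density proportional to
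$$\phi_\tau(x)\,\chi(z)\,\phi_\Sigma(z+\langle x,s\rangle). \tag{6}$$
Let $W$ be spanned by the columns of the matrix with rows $x_i$, together with $o(d)$ fresh Gaussian vectors. If $n\le d\Sigma^2/(16\tau^2w)$, then $(W,z)$ is admissible.

*Proof.* Put $\gamma^2=\tau^2w$ and $\Sigma_1^2=\Sigma^2+\gamma^2$. Since $n/d\to\infty$, we have $\gamma=o(\Sigma)$ and $\Sigma\to\infty$.

Integrating out $x$ shows that $z_i$ has density $(1+o(1))\chi\phi_{\Sigma_1}$. Therefore
$$\Pr(|z_i|\le\eta)\ge(1-o(1))\frac{\mu}{\Sigma\sqrt{2\pi}}\ge\alpha.$$
The second moment of $z_i$ is $(1+o(1))\Sigma^2$ and its fourth moment is $O(\Sigma^4)$. So $\|z\|=(1+o(1))\Sigma\sqrt n$ w.h.p.

Given $z_i$, the components of $x_i$ orthogonal to $s$ are independent centered Gaussians. Independently of them,
$$\langle x_i,s\rangle\sim\mathcal N\big(-\gamma^2z_i/\Sigma_1^2,\ \gamma^2\Sigma^2/\Sigma_1^2\big).$$
Rotating and rescaling the columns preserves their span. So $W$ has the required form with $\kappa=\gamma/(\Sigma\Sigma_1)$, and w.h.p. $\kappa\|z\|\le(\frac14+o(1))\sqrt d$. ∎

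**Proposition 7.** There is an absolute constant $c>0$ such that if $3\le K=o(d)$ and $n\le c\,d/(\alpha^2w\log K)$, then $\mathrm{SLWE}(K,w,\eta)$ can be solved in time $\mathrm{poly}(d)$. The exponent does not depend on $w$.

*Proof.* Take $\mu=\frac12$ and $\tau^2=\log K$. Given a sample $(a,b)$, lift $a$ to $x$ with width $\tau$ and lift $b$ to $m$ with width $\Sigma$.

If the samples have secret $s$, put $z=m-\langle x,s\rangle$. Then $(x,z)$ has density (6), where $\chi$ is the periodized density of $\mathcal N(0,\eta^2)$. Stack $n$ samples as $m=X_0s+z$, and let $W$ be the column span of $X_0$.

We know $P_{W^\perp}z=P_{W^\perp}m$. By Lemmas 5 and 6, with probability $2/3-o(1)$ we obtain a list containing some $\hat z$ with $\|\hat z-z\|=o(1)$. The row density of $X_0$ is within a constant factor of $\phi_\tau$, so $\sigma_{\min}(X_0)\ge1$ w.h.p. by the standard bound for independent subgaussian rows. Rounding $X_0^+(m-\hat z)$ then gives $s$.

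Test each candidate secret on $d$ fresh samples. The true secret passes w.h.p., while on uniform samples all candidates fail w.h.p. ∎

### 4.2 Proof of Theorem 2(a), (b) and (d)

We use the following result of Gupte, Vafa and Vaikuntanathan. It combines Corollary 4 and Lemmas 15 and 16 of [GVV22], with security parameter $\ell$.

**Fact 8.** There is an absolute constant $C$ such that the following holds for large $\ell$. Suppose
$$K\le T\le2^\ell,\qquad \ell\le q\le2^\ell,\qquad w\log(K/w)\ge2\ell\log q,\qquad \nu\ge C\ell\sqrt w/q .$$
Then a time-$T$ algorithm for $\mathrm{SLWE}(K,w,\nu)$ gives a $\mathrm{poly}(T,q)$-time algorithm for $\mathrm{LWE}(\ell,q)$.

Here and below, an advantage $\epsilon$ is amplified to a constant using $\mathrm{poly}(1/\epsilon)$ batches of samples. The secret is rerandomized in each batch, by a random shift for LWE and by a random signed permutation for SLWE.

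- For (a), assume $\varepsilon$ is small. Take $\ell=\lceil d^{\varepsilon/2}\rceil$, $q$ a sufficiently large constant power of $\ell$, $w=\lceil2\ell\log q\rceil$ and $K=3w$.
- For (b), take $\ell=\lceil(C'(B+\log d))^{1/c_0}\rceil$ with $C'$ large, $q=\lceil2^{\ell^{c_0}}\rceil$, and $w,K$ given by the same formulas.
- For (d), take $K=\lceil\sqrt d\,\rceil$ and the constant $w$ supplied by (Sp) for a sufficiently large exponent.

In each case $\mathrm{SLWE}(K,w,\eta)$ cannot be solved within the running time of Proposition 7. This follows from Fact 8 in cases (a) and (b), and directly in case (d). Hence $n>c\,d/(\alpha^2w\log K)$, which gives the stated bounds. ∎

## 5. The second reduction

In Section 4, one LWE instance needs both a short secret and tiny noise, and this costs several logarithms. We now separate the two requirements. An instance with a very short secret and moderate noise is rounded to a grid, which makes its noise often exactly zero. Instances with longer secrets and tiny noise then hide the grid.

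**Proposition 9.** There is an absolute constant $c>0$ with the following property. Let $K,K'\to\infty$ with $KK'=o(d)$, let $w\le K$ and $w'\le K'$, and put $\nu'=\eta/n^2$. If $n\le c\,d/(\alpha^2w^2\log K)$, then at least one of $\mathrm{SLWE}(K,w,1/K')$ and $\mathrm{SLWE}(K',w',\nu')$ can be solved in time $\mathrm{poly}(d)$. The exponent does not depend on $w$ or $w'$.

*Proof.* Put $q=K'$, $\tau^2=\log K$, $\mu=1/(10\sqrt w)$ and $\Sigma=\mu/(8\alpha)$.

**Step 1: rounding.** Take a sample $(a,b)$ of $\mathrm{SLWE}(K,w,1/q)$ and round all its entries to multiples of $1/q$. The result satisfies $\bar b=\langle\bar a,s\rangle+\bar e \pmod 1$, where $\bar e$ is the rounding of $\langle a-\bar a,s\rangle+e$ and is independent of $\bar a$.

The variable $q(\langle a-\bar a,s\rangle+e)$ is symmetric and unimodal with variance $1+w/12$. Chebyshev's inequality and unimodality give $\Pr(\bar e=0)\ge1/(6\sqrt w)$.

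Add $\mathcal N(0,\eta^2)$ noise to $\bar b$. The total noise has a periodic density $\chi$ with $\int_{-\eta}^\eta\chi\ge\mu$.

**Step 2: the reduction.** Lift $\bar a$ to $u$ with width $\tau$. Draw $\zeta\sim\mathcal N(0,\tau^2w)$, lift $\bar b+\zeta$ with width $\Sigma$, and subtract $\zeta$ to obtain $m$. Put $z=m-\langle u,s\rangle$.

For the analysis, write $\zeta=\langle v,s\rangle$ with $v\sim\mathcal N(0,\tau^2I_K)$. A retained triple $(u,v,z)\in q^{-1}\mathbb Z^K\times\mathbb R^K\times\mathbb R$ has density proportional to
$$\phi_\tau(u)\,\phi_\tau(v)\,\chi(z)\,\phi_\Sigma(z+\langle u+v,s\rangle). \tag{7}$$

Stack $n$ samples, and let $U$ and $Y$ be the matrices with rows $u_i$ and $v_i$. The reduction can sample the column span of $Y$ without knowing $s$, because it is spanned by $(\zeta_i)_{i\le n}$ and $K-1$ fresh Gaussian vectors.

Let $G$ consist of $K(K'-1)$ further Gaussian vectors. Let $\Gamma$ be an $n\times K$ matrix of independent $\mathcal N(0,\nu_0^2/4)$ entries, where $\nu_0\le\nu'$ is specified in Step 3. The reduction runs $\mathcal D$ on
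$$W_1=\mathrm{span}(U+\Gamma,\,Y,\,G),\qquad P_{W_1^\perp}m=P_{W_1^\perp}(z-\Gamma s).$$
If $\mathcal D$ finds an approximation to $z-\Gamma s$, we recover $s$ from $m=Us+z$ as in Proposition 7.

We claim that $(W_1,z-\Gamma s)$ is $o(1)$-close in total variation to $(W_2,z)$, where
$$W_2=\mathrm{span}(U+\Gamma,\,Y-\Gamma,\,G)=\mathrm{span}(U+Y,\ U-Y+2\Gamma,\ G).$$
Given $(U,Y,\Gamma)$, the vector $z$ is a mixture of spherical Gaussians of standard deviation at least $\eta/2$. So shifting it by $\Gamma s$ costs $O(\|\Gamma s\|/\eta)$, which is $o(1)$ w.h.p. Given $(U,z,\Gamma)$, the matrix $Y$ is Gaussian with covariance at least $\frac12I$. So shifting it by $\Gamma$ costs $O(\|\Gamma\|_F)=o(1)$. This proves the claim.

**Step 3: simulating $(W_2,z)$.** A simulator chooses $s$ itself and receives $K$ independent instances of $\mathrm{SLWE}(K',w',\nu')$. Define $\tau'$ by
$$\tau'^2w'+\nu'^2=q^2\tau^2/2.$$
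Then $\tau'^2\ge\log K'$. The simulator builds each row as follows.

1. For each $j\le K$, take a sample $(a,b)$ from instance $j$. Lift $a$ to $\xi_j$ with width $\tau'$. Lift $b$ with width $q\tau/\sqrt2$ and multiply by $2/q$ to obtain $x_j$. Repeat separately for each $j$ until a sample is retained.
2. Let $x=(x_1,\dots,x_K)$. Draw $e\sim\chi$, lift $\langle x,s\rangle+e$ with width $\Sigma$, and subtract $\langle x,s\rangle$ to obtain $z$. If this lift fails, discard the row.

Let $W$ be the column span of the matrix with $n$ rows $(x,\xi_1,\dots,\xi_K)$. The simulator knows $z$, so it can run $\mathcal D$ and check whether $\mathcal D$ succeeds.

*Suppose all instances are uniform.* Then $(x,z)$ has density (6) with $\sqrt2\tau$ in place of $\tau$, and the $\xi_j$ are independent Gaussians. Lemma 6 applies if $c$ is small. So $\mathcal D$ succeeds with probability at least $2/3-o(1)$.

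*Suppose the instances have secrets $s'_j$ and errors $e_j$.* Put
$$t_j=-\frac2q\big(\langle\xi_j,s'_j\rangle+e_j\big).$$
Then $x+t\in\frac2q\mathbb Z^K$, and $(x,t,z)$ has density proportional to
$$\phi_{\sqrt2\tau}(x)\,\phi_{\sqrt2\tau}(t)\,\chi(z)\,\phi_\Sigma(z+\langle x,s\rangle).$$
The substitution $u=(x+t)/2$, $v=(x-t)/2$ turns this into (7).

Condition on $(x,t,z)$. The components of $\xi_j$ orthogonal to $s'_j$ are fresh Gaussians. By Gaussian conditioning, $\langle\xi_j,s'_j\rangle$ is a fixed nonzero multiple of $t_j+\nu_0g$, where $g$ is a fresh standard Gaussian and
$$\nu_0=\frac{2\nu'}q\sqrt{1+\frac{\nu'^2}{\tau'^2w'}}\le\nu'.$$
Since $x=u+v$ and $t=u-v$, the pair $(W,z)$ has exactly the law of $(W_2,z)$.

**Step 4: conclusion.** If $\mathcal D$ succeeds on $(W_2,z)$ with probability at least $0.6$, then Step 2 solves $\mathrm{SLWE}(K,w,1/q)$. Otherwise the simulator distinguishes its two cases with constant advantage. A hybrid argument over the $K$ instances, followed by amplification, then solves $\mathrm{SLWE}(K',w',\nu')$. ∎

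**Proof of Theorem 2(c).** As in part (b), hypothesis (S) and Fact 8 give $K',w'=(\log d)^{O(1)}$ for which $\mathrm{SLWE}(K',w',\nu')$ has no $\mathrm{poly}(d)$-time algorithm.

Take $K=\lceil\sqrt d\,\rceil$ and $\ell=\lceil C_1\log d\rceil$. Fix a constant $C_2$, independent of $C_1$, such that $\ell^{C_2}\ge\ell^2K'$ for large $d$. Fact 8 applies with modulus $\ell^{C_2}$, noise $1/K'$ and
$$w=O\Big(\frac{\ell\log\ell}{\log d}\Big)=O(\log\log d).$$

If $n\le c\,d/(\alpha^2w^2\log K)$, then Proposition 9 and Fact 8 solve $\mathrm{LWE}(\ell,\ell^{C_2})$ in time $d^{C_3}$, where $C_3$ does not depend on $C_1$. For large $C_1$ this contradicts (E). Finally, $w^2\log K=O(L\log^2L)$. ∎

## 6. Exact labels

When the covariates are digitized, exact labels can be finite strings. The quadratic dependence on $1/\alpha$ persists in this model.

**Proposition 10.** Assume (P). Let $\alpha=d^{-\lambda}$, let $B=\Theta(\log d)$ be an integer, and let the covariates follow the standard discrete Gaussian on $2^{-B}\mathbb Z^d$. For every $\varepsilon>0$, no polynomial-time algorithm recovers $\beta$ from $d^{-\varepsilon}/\alpha^2$ samples with exact labels.

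*Proof.* Assume $\varepsilon$ is small. Choose $K$ and $w$ as in part (a), but with $\ell=\lceil d^{\varepsilon/3}\rceil$. Let $\tau$ be the least power of two with $\tau^2\ge\log K$, and put $q=2^B/\tau$. By Fact 8, $\mathrm{SLWE}(K,w,1/q)$ has no polynomial-time algorithm.

Round its samples as in Step 1 above, without adding Gaussian noise. Lift with widths $\tau$ and $\Sigma=1/(80\alpha\sqrt w)$. We obtain $m=\langle u,s\rangle+z$ exactly, where $(u,z)$ has mass function proportional to (6) and $\chi$ is now the periodic mass function of $\bar e$.

Compare this with the product law proportional to $\phi_\tau(u)\chi(z)\phi_\Sigma(z)$, under which $\Pr(z=0)\ge\alpha$. We have
$$\sqrt{\phi_\Sigma(z)\phi_\Sigma(z+t)}=e^{-t^2/(8\Sigma^2)}\phi_\Sigma(z+t/2).$$
By Poisson summation, the Hellinger affinity of the two laws is therefore $1-O(\tau^2w/\Sigma^2)$. For $n\le d^{-\varepsilon}/\alpha^2$ we have $n\tau^2w/\Sigma^2=o(1)$, so the laws of $n$ samples are $o(1)$-close.

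Use covariates $u/\tau$, padded with independent coordinates, and labels $m/d$. Under the product law this is a valid instance with $\beta=(\tau s/d,0)$. Recovering $\beta$ to accuracy $(\alpha/d)^2$ reveals $s$, a contradiction. ∎

## References

- [CS26] S. Compton, T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402, 2026.
- [CT05] E. Candès, T. Tao. Decoding by linear programming. *IEEE Trans. Inform. Theory*, 2005.
- [DGKLP25] I. Diakonikolas, C. Gao, D. Kane, J. Lafferty, A. Pensia. Information-computation tradeoffs for noiseless linear regression with oblivious contamination. arXiv, October 2025.
- [DJM13] D. Donoho, I. Johnstone, A. Montanari. Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising. *IEEE Trans. Inform. Theory*, 2013.
- [DKR23] I. Diakonikolas, D. Kane, L. Ren. Near-optimal cryptographic hardness of agnostically learning halfspaces and ReLU regression under Gaussian marginals. *ICML*, 2023.
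- [dNS21] T. d'Orsi, G. Novikov, D. Steurer. Consistent regression when oblivious outliers overwhelm. *ICML*, 2021.
- [GL20] C. Gao, J. Lafferty. Model repair: robust recovery of over-parameterized statistical models. arXiv, 2020.
- [GVV22] A. Gupte, N. Vafa, V. Vaikuntanathan. Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. *FOCS*, 2022. arXiv:2204.02550.
- [JC07] J. Jin, T. T. Cai. Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. *J. Amer. Statist. Assoc.*, 2007.
- [Reg09] O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *J. ACM*, 2009.
- [SZB21] M. J. Song, I. Zadik, J. Bruna. On the cryptographic hardness of learning single periodic neurons. *NeurIPS*, 2021.
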